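# Injecting field and contact characteristics of organic field-effect transistors without a fitted depletion length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge injection in bottom-contact organic field-effect transistors is analyzed with the two-dimensional drift-diffusion equations. A force balance, exact at any channel length, shows that the contact voltage obtained from length scaling measures the net force on the electrodes. For uniform permittivity, the injection-limited contact is solved in closed form for any electrode and dielectric thickness. This gives the depletion length, the field along the source, and the current-voltage characteristic for any local injection law. The two results together bound the field and current of the full device, with space charge and diffusion, from both sides. For published poly(3-hexylthiophene) devices, either the injecting field far exceeds the fitted value or the presumed depletion region is not depleted.

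## I. INTRODUCTION

The current in an organic field-effect transistor (OFET) is often limited by its contacts. Injection models give a current density as a function of the field at the metal, while experiments give a total current as a function of terminal voltages. Testing such a model requires a rule connecting the two.

Hamadani and Natelson [1], building on Street and Salleo [2], obtained the contact voltage $V_C$ of poly(3-hexylthiophene) (P3HT) transistors from the dependence of current on channel length. They used the gradual channel approximation and assigned the whole contact drop to the source. They then fitted the hopping injection model of Arkhipov *et al.* [3], taking the injecting field to be $V_C/d$. The depletion length $d$ was a free parameter, 150 nm for Cr and 230 nm for Cu. It controlled both the nonlinearity and the temperature dependence of the fits, and its origin was left open.

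Simulations have since shown that the gate field lowers the source barrier [4], and that a field-dependent mobility can be important for superlinear characteristics [5]. Approximate analytic treatments include a transition-zone model [6], compact models [7,8], and conformal mapping of the contact field [9]. Exact solutions exist for films of zero thickness with perfect injection [10,11], and for depletion at the edge of an electron gas in equilibrium [12,13]. To our knowledge, none of these gives the injection-limited current of a gated electrode of finite thickness with a controlled error.

In this work we obtain that current with no adjustable length. We first derive an exact transistor equation, Eq. (4), which needs neither of the two assumptions used for the extraction in Ref. [1]. We then solve the injection-limited contact and find its characteristic, Eq. (15). Our main result, Eqs. (18)–(20), bounds the difference between this solution and the full nonlinear problem. Finally, we examine the consequences for the P3HT data. The work is analytic, and we report no measurements or simulations.

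## II. MODEL DETAILS

The device has width $W$ and is uniform in that direction. The gate is the plane $y=-t$, and the dielectric fills $-t<y<0$, with capacitance $C=\epsilon_{\rm ox}/t$ per unit area. The source occupies $x\le0$, $0\le y\le h$, and the drain occupies $x\ge L$, $0\le y\le h$. The semiconductor, of permittivity $\epsilon$, fills the rectangle between them. An insulator or vacuum lies above.

The source, drain and gate have potentials $0$, $-V_D$ and $-U$. Laterally uniform fixed charge in the dielectric only shifts the gate potential, so $U$ plays the role of $|V_G-V_T|$. The hole charge density $\rho>0$ and current density $\mathbf j$ in the film obey

$$\nabla\cdot(\epsilon\mathbf E)=\rho,\qquad \nabla\cdot\mathbf j=0,\qquad \mathbf j=-\mu\rho\nabla\psi,\qquad \psi=\phi+\chi(\rho),\tag{1}$$

where $\mathbf E=-\nabla\phi$. The chemical potential $\chi$, in volts, increases with $\rho$ and vanishes at the density in equilibrium with the metal. It contains the density of states and the temperature. The mobility $\mu>0$ may depend on position, density and field. Defining the carrier pressure $p\ge0$ by $p'=\rho\chi'$ and $p(0)=0$, we have

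$$\mathbf j/\mu=\rho\mathbf E-\nabla p.\tag{2}$$

No current crosses the top or bottom of the film. On the source face, $j_x=J(E)$, where $E(y)=E_x(0,y)$ and $J\ge0$ is any nondecreasing function. The hopping law of Ref. [3] is an example. Holes leave through the drain only where $\psi\ge-V_D$, which covers both an equilibrium contact and a finite recombination velocity.

We consider steady states with total current $I>0$ and bounded $\phi$ and $\rho$. They are taken to be piecewise smooth, with fields $o(r^{-1/2})$ at distance $r$ from an electrode corner, as is the case for right-angle corners.

## III. RESULTS AND DISCUSSION

### A. Extracting the force on the contacts

We use a stress integral of the kind familiar from the contact theorem for electrolytes [14] and from fracture mechanics [15]. Since the permittivity depends only on $y$, Poisson's equation and $\nabla\times\mathbf E=0$ give, in each layer,

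$$\rho E_x=\partial_x\!\left[\tfrac{\epsilon}{2}(E_x^2-E_y^2)\right]+\partial_y(\epsilon E_xE_y).\tag{3}$$

We integrate this over all space outside the metals. The quantity $\epsilon E_xE_y$ is continuous across the dielectric interfaces and vanishes on horizontal metal surfaces. Small arcs around the corners contribute nothing. Neither does a large arc above the device, where the field falls as $1/r$.

Far under the source and drain the field is uniform, and these two ends contribute $CU^2/2$ and $-C(U-V_D)^2/2$. Their sum is $f(V_D)$, where

$$f(V)=C\left(UV-\tfrac12V^2\right).$$

The vertical faces of the source and drain contribute $-f_S$ and $+f_D$, where $f_{S,D}=\frac{\epsilon}{2}\int_0^hE_x^2\,dy$ on the corresponding face. Let $P_{S,D}=\int_0^hp\,dy$ on the same faces. Using Eq. (2) on the left side of Eq. (3), we obtain

$$f_\mu\equiv\iint\frac{j_x}{\mu}\,dx\,dy=f(V_D)-(f_S-P_S)+(f_D-P_D).\tag{4}$$

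Every cross section carries the same current, so for uniform mobility $f_\mu=IL/W\mu$. This is the thrust formula for an ion wind [16]. Equation (4) holds for any channel length, temperature, density of states and injection law, below or beyond pinch-off.

In Refs. [1,2] the contact voltage is computed from

$$\frac{I(L-\ell)}{W\mu}=f(V_D)-f(V_C),\tag{5}$$

where we write $\ell$ for the assumed length of the contact region. For uniform mobility and $\ell=0$, comparison with Eq. (4) gives

$$f(V_C)=(f_S-P_S)-(f_D-P_D).\tag{6}$$

The extraction formula is therefore exact, provided that $V_C$ is read as a measure of the net force on the two electrodes. Since $f_D$ and $P_S$ are nonnegative, the root-mean-square field on the source satisfies

$$E_{\rm rms}^2\ge\frac{2\,[f(V_C)-P_D]}{\epsilon h}.\tag{7}$$

For an equilibrium drain, $P_D$ is a constant that is exponentially small in the barrier height. It is zero if diffusion is neglected, as it is in Eq. (5). The lower bound on the field then grows as $\sqrt{UV_C}$ and contains no depletion length.

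The mobility may well differ near the contact. Suppose it is uniform for $x>\ell$ and arbitrary for $x<\ell$. Splitting $f_\mu$ at $x=\ell$ and using Eqs. (2), (4) and (5) gives

$$f_S+\iint_{x<\ell}\rho E_x\,dx\,dy=f(V_C)+f_D+\int_0^hp(\ell,y)\,dy-P_D\ \ge\ f(V_C)-P_D.$$

Now suppose that neither $E_{\rm rms}$ nor the charge-weighted mean of $E_x$ in this region exceeds $V_C/\ell$. The mean charge per unit area there, $\bar Q=\ell^{-1}\iint_{x<\ell}\rho\,dx\,dy$, must then obey

$$\bar Q\ge C\left(U-\tfrac12V_C\right)-\frac{\epsilon hV_C}{2\ell^2}-\frac{P_D}{V_C}.\tag{8}$$

The first term is the full gate-induced charge. A long contact region with a weak field cannot be depleted, whatever its mobility.

### B. Modeling the injecting contact

In this subsection and the next, the permittivity is uniform. We construct a reference state $\phi_*$ in which injection is the only obstacle to current flow. The holes form a sheet at potential $-V$ on the half-line $y=0$, $x\ge d$, with $0<V<U$. There is no other charge and no drain. Following Chklovskii, Shklovskii and Glazman [12], we fix $d$ by requiring a finite field at the edge of the sheet.

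Let $F_1=U/t$ and $F_2=(U-V)/t$ be the gate fields under the source and under the sheet. Define $F_m>0$ by

$$\frac{F_mh}{t}=\sqrt{F_1^2+F_m^2}-\sqrt{F_2^2+F_m^2}.\tag{9}$$

The left side increases with $F_m$ and the right side decreases, so the root is unique and $F_m<V/h$. Squaring twice gives

$$F_m=\frac{F_r^2}{\left[F_1^2+F_2^2+2\sqrt{F_1^2F_2^2+F_r^4}\right]^{1/2}},\qquad F_r^2=\frac th\,(F_1^2-F_2^2).\tag{10}$$

Put $\sinh\alpha_i=F_m/F_i$, $\xi_i=\cosh\alpha_i$, and $\xi_0=(F_1\xi_2-F_2\xi_1)/(F_1-F_2)$, so that $1<\xi_1<\xi_2<\xi_0$. With $z=x+iy$, consider the Schwarz–Christoffel map of the upper half $\xi$ plane,

$$\frac{dz}{d\xi}=\frac{\sqrt{\xi^2-1}}{F_m}\,R(\xi),\qquad z(1)=0,\tag{11}$$

$$R(\xi)=\frac t\pi\left(\frac{F_1}{\xi-\xi_1}-\frac{F_2}{\xi-\xi_2}\right)=\frac{V}{\pi}\,\frac{\xi-\xi_0}{(\xi-\xi_1)(\xi-\xi_2)},$$

where $\sqrt{\xi^2-1}\sim\xi$ at infinity. The points $-1,1,\xi_1,\xi_2,\xi_0$ divide the real axis into six intervals. In increasing order, these trace the top, face and underside of the source, the gate, and the lower and upper sides of the sheet.

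We check the dimensions of this polygon. The residues of $dz/d\xi$ at $\xi_1$ and $\xi_2$ are $t/\pi$ and $-t/\pi$. The gate therefore lies at $y=-t$ and the sheet at $y=0$. Since $\int_{-1}^1\sqrt{1-\xi^2}\,d\xi/(\cosh\alpha-\xi)=\pi e^{-\alpha}$, the face has height

$$\frac{t}{F_m}\left(F_1e^{-\alpha_1}-F_2e^{-\alpha_2}\right)=\frac{t}{F_m}\left(F_1\xi_1-F_2\xi_2\right)=h,$$

by Eq. (9). To locate the edge of the sheet, substitute $\xi=\cosh u$ and use

$$\int\frac{\sinh^2u\;du}{\cosh u-\cosh\alpha}=\sinh u+u\cosh\alpha+\sinh\alpha\,\ln\frac{\sinh\frac{u-\alpha}2}{\sinh\frac{u+\alpha}2}.$$

With $\cosh w=\xi_0$, the depletion length is

$$d=\frac{V\sinh w}{\pi F_m}+\frac{hw}{\pi}+\frac t\pi\ln\frac{\sinh\frac{w-\alpha_1}2\,\sinh\frac{w+\alpha_2}2}{\sinh\frac{w+\alpha_1}2\,\sinh\frac{w-\alpha_2}2}.\tag{12}$$

Each term is positive because $0<\alpha_1<\alpha_2<w$. The sheet is thus separated from the source, and Eq. (11) maps one-to-one onto the required domain.

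The potential is

$$\phi_*=-V+\frac t\pi\left[F_1\arg(\xi-\xi_1)-F_2\arg(\xi-\xi_2)\right].$$

It is bounded and harmonic, and it equals $0$, $-U$ and $-V$ on the source, gate and sheet. It is the real part of a function with derivative $-iR(\xi)$, so the field is

$$E_x-iE_y=\frac{iF_m}{\sqrt{\xi^2-1}}.\tag{13}$$

This is finite at $\xi_0$, as required. It also gives $E_x>0$ throughout the interior. On the sheet, the downward field is stronger below ($\xi<\xi_0$) than above ($\xi>\xi_0$), so the sheet charge is positive.

For $V\ll U$, Eq. (12) has two simple limits. A thin electrode, $h\ll V/F_1$, has $w\to\alpha_1+\ln2$ and $d\to4V/\pi F_1$, which is the result of Ref. [12]. A thick electrode has $w\to\sqrt3\,\alpha_1$ and $d\to3\sqrt3\,V/\pi F_1$.

On the source face we put $\xi=\cos\theta$. Then

$$E_*=\frac{F_m}{\sin\theta},\qquad |dy|=\frac{t\sin^2\theta}{\pi F_m}\left(\frac{F_1}{\xi_1-\cos\theta}-\frac{F_2}{\xi_2-\cos\theta}\right)d\theta,$$

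so $F_m$ is the smallest field on the face. Using $\int_0^\pi d\theta/(\xi_i-\cos\theta)=\pi F_i/F_m$, we find

$$\frac\epsilon2\int_0^hE_*^2\,dy=\frac{\epsilon t}{2}\,(F_1^2-F_2^2)=f(V),\tag{14}$$

in agreement with the force balance of Sec. III A.

The injected current is $I_*=W\int_0^hJ(E_*)\,dy$. We add the contributions of $\theta$ and $\pi-\theta$, and change variables using $|d\theta|=F_m\,dE/(E\sqrt{E^2-F_m^2})$. The contact characteristic is then

$$I_*(V)=\frac{2Wt}{\pi}\int_{F_m}^\infty J(E)\,\frac{k(F_1)-k(F_2)}{E\sqrt{E^2-F_m^2}}\,dE,\qquad k(F)=\frac{F^2\sqrt{F^2+F_m^2}}{E^2+F^2}.\tag{15}$$

Equation (15) replaces the expression $I=A\,J(V_C/d)$ of Ref. [1]. Both the fitted length and the effective area $A$ have been eliminated.

### C. Bounding the current in the full device

We now return to Eq. (1), with space charge, diffusion, finite mobility and a drain. We assume that $E(y)\ge0$, so that the field draws holes out of the whole source face. This is the usual distinction between injection-limited and space-charge-limited operation.

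Let $V_b=\max(0,\sup\chi)$. Consider, for example, a Gaussian density of states centered an energy $\Delta$ from the metal Fermi level. If it is everywhere less than half filled, then $V_b\le\Delta/e$. Choose any $V<U$ for which $d<L$ and

$$V\ge V_D+V_b,\qquad V\left(1-\frac2\pi\arctan\frac h{L-d}\right)\ge V_D.\tag{16}$$

For a long channel, $V=V_D+V_b$ suffices. Define

$$\delta=f(V)-f(V_D)+f_\mu+P_D.\tag{17}$$

Let $\Lambda$ be a constant such that $J(E')-J(E)\le\Lambda(E'^2-E^2)$ whenever $0\le E\le E'$ and $E'\ge F_m$. For a law with bounded slope, $\Lambda=\sup J'/F_m$ will do. Our main result is that every such steady state satisfies

$$E(y)\le E_*(y)\qquad(0<y<h),\tag{18}$$

$$0\le\frac\epsilon2\int_0^h\left(E_*^2-E^2\right)dy\le\delta,\tag{19}$$

$$I_*(V)-\frac{2W\Lambda}{\epsilon}\,\delta\ \le\ I\ \le\ I_*(V).\tag{20}$$

The derivation has three steps.

First we bound the potential in the film. Let $v=\max(0,-V_D-\psi)$. Multiplying $\nabla\cdot\mathbf j=0$ by $v$ and integrating by parts gives

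$$\iint\mu\rho\,|\nabla v|^2\,dx\,dy=\oint v\,\mathbf j\cdot\mathbf n\,ds\le0.$$

The inequality holds because the source only injects, and the drain removes no holes where $v>0$. Hence $v$ is constant. A positive constant would make $\psi$ constant and $I=0$, so $v=0$. It follows that $\phi=\psi-\chi\ge-V_D-V_b\ge-V$ in the film.

Second, we compare $\phi$ with $\phi_*$. The maximum principle gives $\phi_*\le0$ everywhere. In the quadrant $x>d$, $y>0$, the function $\phi_*+V$ is harmonic, vanishes on $y=0$, and is at most $V$ on $x=d$. It is therefore at most $(2V/\pi)\arg(z-d)$. By Eq. (16), $\phi_*\le-V_D$ on the whole drain.

Now consider $\phi-\phi_*$ outside the metals and the sheet. It is bounded, and it is superharmonic because $\rho\ge0$. It vanishes on the source and gate. It is nonnegative on the sheet by the first step, and on the drain by the estimate just given. The minimum principle applies to bounded functions in this unbounded planar domain, and gives $\phi\ge\phi_*$. Both potentials vanish on the source face, so differentiation there gives Eq. (18).

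Third, Eq. (4) gives $f_S\ge f(V_D)-f_\mu-P_D$. Subtracting this from Eq. (14) gives the upper bound in Eq. (19). The lower bound follows from $0\le E\le E_*$. Since $J$ is nondecreasing and $E_*\ge F_m$, at each height

$$0\le J(E_*)-J(E)\le\Lambda\,(E_*^2-E^2).$$

Integrating over the face gives Eq. (20) and completes the derivation.

The upper bounds on $E$ and $I$ do not involve the mobility. For uniform mobility, Eq. (20) can be solved for $I$:

$$\frac{I_*-(2W\Lambda/\epsilon)\,[f(V)-f(V_D)+P_D]}{1+2\Lambda L/\epsilon\mu}\ \le\ I\ \le\ I_*.\tag{21}$$

In this case $\delta=f(V)-f(V_C)+P_D$, so the error can also be estimated directly from the data. For $V\ll U$ and negligible $P_D$, the relative error in the mean-square field is at most about $1-V_C/V$. It is small when the device is contact limited and $V_D\gg V_b$.

The constant in Eq. (20) cannot be lowered in this argument. For $J=\Lambda E^2$, the lower bound is an equality apart from the discarded terms $f_D+P_S$.

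### D. Low bias and unequal permittivities

A nonlinear injection law might be expected to give a superlinear onset of the current. In the reference state it does not. Let $J$ be bounded and not identically zero, with $\int_0^\infty J(E)E^{-2}dE$ finite. As $V\to0$ at fixed $U$,

$$\frac{I_*}{WV}\to\frac2\pi\int_0^\infty\frac{J(E)}{E^2}\,\frac{F_1^2\,(3E^2+F_1^2)}{(E^2+F_1^2)^2}\,dE>0.\tag{22}$$

To see this, note that $F_m\to0$ and that $t[k(F_1)-k(F_2)]=V\,\partial_Fk$ at some intermediate $F$. This derivative is positive, is uniformly bounded, and tends to $F_1^2(3E^2+F_1^2)/(E^2+F_1^2)^2$. Dominated convergence applies for $E>2F_m$. The remaining interval contributes $O(J(2F_m)/F_m)$, which vanishes because $J(a)/a\le2\int_a^{2a}JE^{-2}dE$.

If $\int JE^{-2}dE$ diverges at zero, Fatou's lemma gives $I_*/V\to\infty$ instead. The onset is thus linear or sublinear in either case.

The reason is clearest for a thick electrode, which can be solved with unequal permittivities. Let the source fill $x<0$, $y>0$, the film fill $x>0$, $y>0$, and the dielectric fill $y<0$, with field $F_1$ far from the corner. We use a hyperbolic substitution of a type known from singular integral equations [17]. Put $z=d/\cosh\tau$ with $\mathrm{Re}\,\tau>0$, and try

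$$E_x-iE_y=\begin{cases}A_1\sinh\nu(\tau+i\pi/2), & -\pi/2<\mathrm{Im}\,\tau<0\quad\text{(film)},\\[2pt] iA_2\cosh\nu(\tau-i\pi), & 0<\mathrm{Im}\,\tau<\pi\quad\text{(dielectric)}.\end{cases}$$

These fields are normal to the source and the sheet, and they are finite at $z=d$. The gap $0<x<d$ corresponds to real $\tau$. Continuity of $E_x$ and of the normal displacement there requires

$$A_1\cos\frac{\pi\nu}2=A_2\sin\pi\nu,\qquad \epsilon A_1\sin\frac{\pi\nu}2=\epsilon_{\rm ox}A_2\cos\pi\nu.$$

The far field, at $\tau=i\pi/2$, fixes $A_2\cos(\pi\nu/2)=F_1$. Finally, $V=\int_0^dE_x\,dx=\pi\nu A_1d/2$, where we have used $\int_0^\infty\cosh\nu s\,ds/\cosh s=\pi/[2\cos(\pi\nu/2)]$. Solving these relations with $0<\nu<1/2$ gives

$$\cos\pi\nu=\frac{\epsilon}{\epsilon+\epsilon_{\rm ox}},\qquad d=\frac{V}{\pi\nu F_1}\cot\frac{\pi\nu}2,\qquad E_*(y)=2F_1\tan\frac{\pi\nu}2\,\sinh\!\left(\nu\,\mathrm{arsinh}\frac dy\right).\tag{23}$$

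Equal permittivities give $\nu=1/3$ and reproduce the thick limit of Eq. (12). In Eq. (23) the bias enters only through the length $d$. The gate sets the strength of the injecting field, and the contact voltage sets the area over which it acts.

### E. Interpretation of the P3HT data

The Cr devices of Ref. [1] have $t=200$ nm of SiO$_2$ ($\epsilon_{\rm ox}=3.9\,\epsilon_0$), $h=25$ nm and $\epsilon=3\,\epsilon_0$. We take $V=V_C=2$ V and $U=60$ V, neglecting the threshold voltage, which is not reported. We also set $P_D=0$. Table I compares the fitted values with ours.

**Table I.** Contact parameters for the Cr devices at $V_C=2$ V and $U=60$ V.

| Quantity | Fit of Ref. [1] | Present result | Conditions |
|---|---|---|---|
| Field on source (rms) | $1.3\times10^7$ V/m | $\ge2.5\times10^8$ V/m | Eq. (7): actual permittivities, uniform mobility |
| Field on source (minimum) | $1.3\times10^7$ V/m | $7.7\times10^7$ V/m | Eq. (10): reference state |
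| Depletion length | 150 nm | 11 nm | Eq. (12): reference state |
| Depletion length | 150 nm | 9.5 nm | Eq. (23): actual permittivities, thick electrode |

At this bias, Ref. [1] reports a contact voltage about 30 times the channel voltage. With $V_b=0.23$ V, the fitted barrier, Eq. (19) would place the mean-square field of a uniform device within about 13% of the reference value.

Two possibilities follow. If the mobility is uniform up to the metal, the rms field is at least about 19 times the fitted one. The image-force lowering $\sqrt{eE/4\pi\epsilon}$ at that field is 0.35 V, compared with 0.08 V at the fitted field. This exceeds the fitted barrier. A weak temperature dependence would then not single out hopping injection, in line with the gate-assisted injection simulated in Ref. [4].

Alternatively, the field may really be $V_C/\ell$ over $\ell=150$ nm. Equation (8) then requires this region to hold at least 99.7% of the gate-induced charge. It would be a filled region of low mobility, and the voltage would be spent on transport through it.

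The reported curves are slightly super-quadratic at low bias, and the gate voltage enters their fits only as a prefactor. Both features would be natural for a filled region with a field-dependent mobility, whereas Eq. (22) has no superlinear onset. We offer this as a suggestion only. We have not refitted the data, and a local continuum law fails if injection is concentrated within a hopping distance of the corner. Potentiometry with a resolution of tens of nanometers would distinguish the two cases.

## IV. CONCLUSIONS

The two-dimensional drift-diffusion equations of a bottom-contact OFET imply an exact force balance. It gives the length-scaling extraction a precise meaning without the gradual channel approximation and without neglect of the drain contact. The injection-limited contact can be solved in closed form, so that the depletion length, the injecting field and the contact characteristic follow from the geometry, the voltages and the local injection law.

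For uniform permittivity, this solution bounds the field and current of the full device from both sides. The bounds are close in the contact-limited regime. They do not cover contacts with a virtual anode, and for unequal permittivities we have only the force balance and the thick-electrode solution. In either case the force balance excludes a region that is at once 150 nm long, weak in field, and depleted in the P3HT devices considered.
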